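# Symmetry-Protected Dark Transition Magnetic Moments of Majorana Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loops of vector-like leptons and dark scalars can give Majorana neutrinos a transition magnetic moment (TMM) with respect to a dark photon. Known realizations need a tuned neutrino mass, and indirect searches have been argued to keep the signal out of reach of solar neutrino experiments. We show that both obstacles can be removed. For a single vector-like doublet we first derive an upper bound on the one-loop moment that holds for any number of scalars and any Yukawa matrix, and is sharp to within a factor 5/4. For sub-GeV scalars and a 2 TeV doublet it lies twelve orders of magnitude below the previous estimate. We then add a mirror doublet and a singlet fermion. The resulting renormalizable model has a $\mathbb Z_4$ symmetry that combines dark charge conjugation with lepton number and is broken only by kinetic mixing. It allows the dark TMM and forbids the neutrino mass to all orders. With kinetic mixing, the mass still vanishes through two loops. A flavor-symmetric benchmark with a massless dark photon gives $\mu_{\rm eff}=5\times10^{-11}\mu_B$, no $\mu\to e\gamma$, and a leading-logarithmic mass shift of 4 meV. Direct limits on the moment, including that of Borexino, are then stronger than the flavor and accelerator limits.

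## 1 Introduction

Neutrino oscillations [1] show that neutrinos are massive, and massive neutrinos acquire magnetic moments through loops. In minimal extensions of the Standard Model (SM) these are at most of order $10^{-19}\mu_B$, and Majorana neutrinos can have only transition moments [2]. Experiment is far from this level. Solar neutrino scattering gives $\mu_\nu<2.8\times10^{-11}\mu_B$ at Borexino [3] and $6.4\times10^{-12}\mu_B$ at XENONnT [4] (see [5] for the newest xenon data). Red-giant cooling gives $1.2\times10^{-12}\mu_B$ [6].

A model that fills this gap must explain why the same loop, with the photon removed, does not generate a large mass. Voloshin proposed a symmetry that distinguishes the two operators [7]. Horizontal versions act on two lepton families and are broken by the charged-lepton masses [8–10]. The use of a charge conjugation for this purpose goes back to Georgi and Randall [11]. Weak-triplet constructions have difficulty avoiding tuning [12]. Most recently, Babu and Kaladharan reached $10^{-11}\mu_B$ with an $SU(2)$ acting on singlet neutrinos [13]. That symmetry must be broken for the moment to reach the active neutrinos. A mass then appears at one loop, and is kept small by choosing a relative scalar splitting of order $10^{-7}$.

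A dark photon $A'$ with kinetic mixing $\epsilon$ [14] offers another route, since a dark moment $\mu^D$ acts in scattering as $\mu_{\rm eff}=\epsilon\mu^D$. So far this route has not solved the mass problem. Lindner, Radovčić and Welter found no room for a large moment from millicharged loops [15]. Herrera and Shoemaker found that the neutrino mass, together with laboratory limits on millicharges, excludes transition moments above about $10^{-12}\mu_B$ [16].

Zhang [17] generated a dark TMM from one vector-like doublet and two complex scalars. Combining MEG II with NA64 and BaBar, that work estimated $\mu_{\rm eff}^{\max}\sim10^{-10}g_D\,\mu_B$, where $g_D$ is the dark gauge coupling. It concluded that indirect probes dominate over solar neutrino scattering for such models. The neutrino mass was tuned, and a symmetry-protected model was left as an open problem.

We obtain two results. For the field content of [17], we replace the estimate by a much stronger bound that needs no flavor input. We then construct a symmetry-protected model, in which the hierarchy of constraints is reversed. The cancellation between two loops of opposite charge is familiar from [8, 13], and dark charge conjugation has been used for dark matter [18]. The new ingredient is to combine this conjugation with lepton number. The resulting symmetry is respected by every SM interaction and allows a dark TMM of the active neutrinos while unbroken.

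Section 2 presents the model, its selection rules and the loop calculations. Section 3 compares them with experiment, and Section 4 concludes.

## 2 The Mirror-Doublet Framework

### 2.1 Dark Sector Lagrangian

All fermions are left-handed Weyl fields, and $\langle H^0\rangle=v=174$ GeV. Table 1 lists the fields and a transformation $\mathcal C$, which leaves $H$, the quarks and the SM gauge fields unchanged. We write $\Omega$ for the antisymmetric $2\times2$ matrix with $\Omega_{12}=1$.

| Field | $SU(2)_L$ | $U(1)_Y$ | $U(1)_D$ | Image under $\mathcal C$ |
|---|---|---|---|---|
| $L_\alpha$ | **2** | $-1/2$ | 0 | $iL_\alpha$ |
| $e^c_\alpha$ | **1** | $+1$ | 0 | $-ie^c_\alpha$ |
| $\Psi_\pm=(N_\pm,E_\pm)$ | **2** | $-1/2$ | $\pm1$ | $\Psi_\mp$ |
| $\Psi^c_\pm$ | **2** | $+1/2$ | $\pm1$ | $\Psi^c_\mp$ |
| $\chi_\pm$ | **1** | 0 | $\pm1$ | $\chi_\mp$ |
| $S_a\ (a=1,2)$ | **1** | 0 | $+1$ | $\Omega_{ab}S_b^*$ |
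| $A'_\mu$ | **1** | 0 | 0 | $-A'_\mu$ |

*Table 1. Quantum numbers. Subscripts $\pm$ denote dark charge.*

The new interactions are

$$
\begin{aligned}
-\mathcal L={}&\Big[y_{\alpha a}L_\alpha\big(\Psi^c_-S_a+i\Omega_{ab}\Psi^c_+S_b^*\big)+M\big(\Psi^c_-\Psi_++\Psi^c_+\Psi_-\big)\\
&+\lambda H\big(\Psi_+\chi_-+\Psi_-\chi_+\big)+m_\chi\chi_+\chi_-+\text{h.c.}\Big]+M_S^2\,S^\dagger S+V_4 ,
\end{aligned}\tag{2.1}
$$

$$
\mathcal L_{\rm mix}=\frac{\epsilon}{2c_W}B_{\mu\nu}F'^{\mu\nu}.\tag{2.2}
$$

Here $y$ is any complex $3\times2$ matrix, $V_4$ is a $\mathcal C$-invariant quartic potential, and $M,\lambda,m_\chi$ are made real by rephasing. The scalars have no expectation value, so $U(1)_D$ is unbroken and $A'$ is massless. The new fermions are vector-like and add no gauge anomaly.

Under $\mathcal C$ the first Yukawa term becomes the second. The second becomes the first, because $i^2\Omega^2=1$. The remaining terms of (2.1) and all SM interactions are also invariant, so **only $\epsilon$ breaks $\mathcal C$**. The bilinears $S^\dagger\sigma^iS$ are $\mathcal C$-odd, which forces the two scalars to be degenerate.

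The symmetry allows one more Yukawa coupling, $H^\dagger\Psi^c\chi$, which can consistently be omitted. Assign lepton number $+1$ to $\Psi$, $-1$ to $\Psi^c$ and $\chi$, and $0$ to $S$. This number is broken only softly, by $m_\chi$, so the omitted coupling is not needed as a counterterm.

The observed neutrino masses come from an independent Weinberg operator. Our concern is the correction $\delta m_\nu$ that (2.1) adds to them. We normalize the dark moment by

$$
\mathcal L_{\rm eff}=\frac12\sum_{\alpha<\beta}\mu^D_{\alpha\beta}\,\overline{\nu^c_\alpha}\,\sigma^{\rho\sigma}P_L\nu_\beta\,F'_{\rho\sigma}+\text{h.c.}\tag{2.3}
$$

Fermi statistics makes $\mu^D$ antisymmetric in flavor and $\delta m_\nu$ symmetric.

### 2.2 Mass Basis and Selection Rules

The neutral mass matrix that connects $(N^c,N,\chi)_+$ to $(N^c,N,\chi)_-$ is

$$
\mathsf M=\begin{pmatrix}0&M&0\\ M&0&\lambda v\\ 0&\lambda v&m_\chi\end{pmatrix}=O\,{\rm diag}(m_1,m_2,m_3)\,O^T ,\tag{2.4}
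$$

with $O$ orthogonal and the $m_A$ allowed either sign. There are three Dirac fermions. For $m_\chi\ll M$ and $\theta\equiv\lambda v/M\ll1$, two have masses near $M$. The lightest is mostly $\chi$, with $m_1\simeq m_\chi$ and $O_{11}^2\simeq\theta^2$.

**Zero mixing.** Consider a Green function of SM fields and $n$ dark photons that changes lepton number by $\Delta L$. Under $\mathcal C$ it acquires the phase $i^{\Delta L}(-1)^n$. At $\epsilon=0$ it vanishes unless this phase is one. The neutrino mass ($\Delta L=2$, $n=0$) and the vector coupling of neutrinos to $A'$ ($\Delta L=0$, $n=1$) therefore vanish to all orders in perturbation theory. The dark TMM ($\Delta L=2$, $n=1$) is allowed. No condition on $y$ or on the charged-lepton masses is needed.

**Nonzero mixing.** Since $\mathcal C$ reverses $\epsilon$, the mass is odd in $\epsilon$. The graphs that survive contain a mixed $A'$–$B$ propagator, so they have at least two loops.

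Take a one-particle-irreducible two-loop graph of this kind, in $R_\xi$ gauge, and delete the mixed propagator. One loop remains. The open fermion line joins two incoming neutrinos, so it must pass through $m_\chi$. It therefore contains at least two of the $y$ vertices. An $S$ line can end only on such a vertex, so the remaining loop is an $S$ line joining exactly two of them.

Dark charge conservation requires one vertex of each type in (2.1). The gauge vertices are flavor blind and the scalars are degenerate. Each graph is thus a flavor-independent factor times

$$
D_{\alpha\beta}\equiv(y\,\Omega\,y^T)_{\alpha\beta}=y_{\alpha1}y_{\beta2}-y_{\alpha2}y_{\beta1}.\tag{2.5}
$$

The same holds for the $\epsilon$-odd counterterm graphs. Since $D$ is antisymmetric and the mass is symmetric, the sum is zero. **For any $y$ and $\epsilon$, $\delta m_\nu$ vanishes through two loops.** The analogous role of antisymmetry for the photon dipole was identified in [19].

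**Flavor-symmetric limit.** Let $y_{e1}=y_{\mu2}=y$, with all other entries zero. Let $V_4$ consist of $(S^\dagger S)^2$, $(S^\dagger\sigma^3S)^2$ and $S^\dagger S\,H^\dagger H$. Then $L_\tau$ is conserved. So is $X=L_e-L_\mu$, with $X(S_1)=-1$ and $X(S_2)=+1$. Only the $e\mu$ entry of $\delta m_\nu$ is allowed.

The interactions (2.1) are then also invariant under the horizontal exchange

$$
(L_e,L_\mu)\to(L_\mu,-L_e),\quad (e^c,\mu^c)\to(\mu^c,-e^c),\quad (S_1,S_2)\to(S_2,-S_1).\tag{2.6}
$$

As in [8, 9], this preserves the dipole, reverses the mass, and interchanges the charged-lepton Yukawa couplings $Y_e$ and $Y_\mu$. To all orders, therefore,

$$
\delta m_\nu\propto\epsilon\,(Y_\mu^2-Y_e^2).\tag{2.7}
$$

Two independent symmetries must both be broken before a mass appears.

### 2.3 One-Loop Dynamics

An incoming neutrino of momentum $p$ turns into a fermion of mass $m_F$ and a scalar, with coupling $a$. These recombine, with coupling $b$, into an antineutrino of momentum $p'=p+q$. We neglect the external masses and take $q^2\to0$. Up to a sign convention, the moment is the coefficient of $\bar u'\,i\sigma^{\rho\sigma}q_\sigma P_Lu$ in the amplitude $\mathcal M^\rho$.

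If $A'$ attaches to the scalar, changing its mass from $M_1$ to $M_2$ with charge matrix element $Q_{21}$, then

$$
i\mathcal M^\rho=g_D\,ab\,Q_{21}m_F\int\!\frac{d^4k}{(2\pi)^4}\frac{(p+p'-2k)^\rho\;\bar u'P_Lu}{(k^2-m_F^2)\,[(p-k)^2-M_1^2]\,[(p'-k)^2-M_2^2]} .\tag{2.8}
$$

Introduce Feynman parameters $x_0,x_1,x_2$ for the three denominators. The shift of $k$ turns the numerator into $x_0(p+p')^\rho+(x_1-x_2)q^\rho$. The Gordon identity replaces $(p+p')^\rho$ by $-i\sigma^{\rho\sigma}q_\sigma$, which gives

$$
\mu^{(S)}=\frac{g_D\,ab\,Q_{21}m_F}{16\pi^2}\,J,\tag{2.9}
$$

$$
J=\int\!\frac{d^3x\;\delta(1-\sum x_i)\,x_0}{x_0m_F^2+x_1M_1^2+x_2M_2^2}
=\frac12\int_0^\infty\!\frac{u^2\,du}{(u+m_F^2)^2(u+M_1^2)(u+M_2^2)} .\tag{2.10}
$$

The last equality follows by combining the four denominators and using $\int_0^\infty u^2du/(u+\Delta)^4=1/(3\Delta)$. Our weight $x_0$ differs from the weight $x_1+x_2$ used in [17], and agrees with the standard result for $M_1=M_2$ [20].

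If $A'$ attaches to a Dirac fermion of charge $Q_F$, let $k$ be the scalar momentum. The numerator is

$$
m_F\,\bar u'\big[\gamma\!\cdot\!(p'-k)\,\gamma^\rho+\gamma^\rho\,\gamma\!\cdot\!(p-k)\big]P_Lu=-2m_Fk^\rho\,\bar u'P_Lu ,
$$

and the same steps give

$$
\mu^{(F)}=-\frac{g_D\,ab\,Q_Fm_F}{16\pi^2}\int_0^1\!\frac{z^2\,dz}{zm_F^2+(1-z)M_S^2}.\tag{2.11}
$$

#### One doublet

We first apply these formulas to the model of [17]. It contains only the pair $(\Psi_+,\Psi_-^c)$, with neutral mass terms $M_NNN^c+\frac m2(NN+N^cN^c)$ and $0\le m<M_N$. Our $S_a$ and $y$ are the complex conjugates of those in [17].

We allow any number $n$ of scalars $S_a=(\phi_a+i\phi_{n+a})/\sqrt2$. Their real $2n\times2n$ mass-squared matrix $\mathsf m^2$ is arbitrary, with eigenvalues in $[M_{\min}^2,M_{\max}^2]$. It may violate CP and $U(1)_D$. The Yukawa term is $\nu_\alpha N^c\,Z_\alpha^T\phi$, and the coupling vectors and charge matrix are

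$$
Z_\alpha=\frac1{\sqrt2}\begin{pmatrix}y_\alpha\\ iy_\alpha\end{pmatrix},\qquad Q=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad QZ_\alpha=-Z_\alpha,\qquad Z_\beta^TQ=Z_\beta^T .\tag{2.12}
$$

Emission from the fermion line carries the flavor-symmetric factor $Z_{\alpha k}Z_{\beta k}$. It does not contribute, as found in [17].

In terms of Majorana states of masses $M_\pm=M_N\pm m$, we have $N^c=(n_1+in_2)/\sqrt2$. Summing (2.9) over all states gives

$$
\mu^D_{\beta\alpha}=-\frac{g_D}{32\pi^2}\int_0^\infty\!du\;b'(u)\;Z_\beta^TR\,Q\,R\,Z_\alpha,\qquad R=\frac{u}{u+\mathsf m^2},\tag{2.13}
$$

$$
b(u)=\frac12\left[\frac{M_+}{u+M_+^2}-\frac{M_-}{u+M_-^2}\right]=\frac{m\,(u-P)}{u^2+su+P^2},\tag{2.14}
$$

where $P=M_N^2-m^2$ and $s=M_+^2+M_-^2\ge2P$.

We bound the scalar factor first. The spectrum of $R$ lies in an interval of length

$$
w(u)=\frac{u}{u+M_{\min}^2}-\frac{u}{u+M_{\max}^2}\le\frac{M_{\max}^2}{u+M_{\max}^2}.
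$$

Write $R=c+K$, with $c$ a number and $\|K\|\le w/2$. By (2.12), both $Z_\beta^TQZ_\alpha$ and $Z_\beta^T(QK+KQ)Z_\alpha$ vanish. Only $Z_\beta^TKQKZ_\alpha$ remains, and its modulus is at most $\frac14w^2\|y_\alpha\|\|y_\beta\|$. The form is antisymmetric, so we may first subtract from $y_\beta$ its projection on $y_\alpha$. Hence

$$
|Z_\beta^TRQRZ_\alpha|\le\frac{w^2}{4}\,|y_\alpha\wedge y_\beta|,\qquad
|y_\alpha\wedge y_\beta|^2\equiv\|y_\alpha\|^2\|y_\beta\|^2-|y_\beta^\dagger y_\alpha|^2 .\tag{2.15}
$$

The fermion factor can be bounded in two ways.

- The function $b$ rises from $-m/P$ to a single maximum, $m/[4M_N(M_N+\sqrt P)]\le m/(8P)$, and then falls to zero. So $\int|b'|\,du\le5m/(4P)$.
- With $d=u^2+su+P^2$, we have $b'=m(-u^2+2Pu+P^2+Ps)/d^2$. So $|b'|\le m(d+Ps)/d^2\le b'(0)=m(3M_N^2+m^2)/P^3$.

Combining the first with $w\le1$, and the second with $\int w^2du\le M_{\max}^2$, we obtain

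$$
\boxed{\;|\mu^D_{\alpha\beta}|\le\frac{g_D\,|y_\alpha\wedge y_\beta|}{128\pi^2}\,\frac{m}{M_N^2-m^2}\,\min\left\{\frac54,\ \frac{(3M_N^2+m^2)\,M_{\max}^2}{(M_N^2-m^2)^2}\right\}.}\tag{2.16}
$$

To see that this is sharp, take two scalars with CP-even and CP-odd blocks $R_R$ and $R_I$, rotated by angles $\theta_R$ and $\theta_I$. Give each block the masses $M_{\min}$ and $M_{\max}$. Then

$$
Z_\beta^TRQRZ_\alpha=\tfrac12\,y_\beta^T[R_I,R_R]\,y_\alpha=\pm\tfrac14\,w^2\sin2(\theta_R-\theta_I)\,D_{\alpha\beta}.
$$

At $\theta_R-\theta_I=\pi/4$ this saturates (2.15) for every $u$. Now let $M_{\min}\to0$. For $M_{\max}\ll M_-$, the moment approaches the second bound in (2.16). For $M_{\max}\to\infty$, it approaches $4/5$ of the first.

#### Two doublets

In the model (2.1) dark charge is conserved, so $Q_F=-Q_S$ and $M_1=M_2=M_S$. Adding (2.9) and (2.11), each loop contributes $g_D\,ab\,Q_S\,f(M_S^2/m_F^2)/(16\pi^2m_F)$, where

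$$
f(r)=\int_0^1\frac{z\,dz}{z+(1-z)r}=\frac{1-r+r\ln r}{(1-r)^2}.\tag{2.17}
$$

For each fermion $A$ there are two loops, one for each ordering of the two vertices. They have $Q_S=\pm1$ and $ab=\pm iD_{\alpha\beta}O_{1A}^2$. They cancel in the mass and add in the moment:

$$
\boxed{\;|\mu^D_{\alpha\beta}|=\frac{g_D|D_{\alpha\beta}|}{8\pi^2}\left|\sum_{A=1}^3\frac{O_{1A}^2}{m_A}f\!\left(\frac{M_S^2}{m_A^2}\right)\right|\simeq\frac{g_D|D_{\alpha\beta}|}{8\pi^2}\,\frac{\lambda^2v^2}{M^2m_\chi}\,f\!\left(\frac{M_S^2}{m_\chi^2}\right).}\tag{2.18}
$$

The first form is exact at one loop. The second keeps only the light state. The sum over the heavy pair vanishes at $\lambda=0$ and is odd in $m_\chi$, so it is of order $\theta^2m_\chi/M^2$. As a check, at $M_S=0$ the full sum is $(\mathsf M^{-1})_{11}=\lambda^2v^2/(M^2m_\chi)$, and the two forms agree exactly.

Unlike (2.13), this moment needs no scalar splitting and no breaking of $U(1)_D$.

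### 2.4 Radiative Neutrino Mass

We now estimate the size of (2.7), imposing the flavor-symmetric limit at a scale $\Lambda$. The three-loop graphs are of order

$$
m_0\,\frac{\kappa Y_\mu^2}{(16\pi^2)^2},\qquad m_0\equiv\frac{y^2\theta^2m_\chi}{16\pi^2},\qquad\kappa\equiv\frac{\epsilon g_Dg'}{c_W},\tag{2.19}
$$

times logarithms. Here $m_0$ is the size of each of the two cancelling one-loop graphs.

A term with one more loop can be larger, because the splitting $\Delta=M_{S_1}^2-M_{S_2}^2$ is sensitive to $M^2$. We compute this term at leading logarithm. Let $t=\ln(\mu/\Lambda)/16\pi^2$, and let $y_{\alpha\mp}$ and $M_{(\mp)}$ be the running couplings and masses of $\Psi^c_\mp$.

Kinetic mixing adds $2\kappa\,Yq_D$ to the squared gauge charge of a field with hypercharge $Y$ and dark charge $q_D$. For $\Psi^c_\mp$ this is $\mp\kappa$. Neglecting $Y_e$, the symmetry-breaking terms in the one-loop equations are

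$$
\frac{d\ln y_{\alpha\mp}}{dt}\supset\pm3\kappa+\tfrac12Y_\mu^2\,\delta_{\alpha\mu},\qquad\frac{d\ln M_{(\mp)}}{dt}\supset\pm6\kappa .\tag{2.20}
$$

Each Yukawa coupling adds $-8|y|^2M^2$ to the running of the scalar mass squared. The scalar $S_1$ couples through $y_{e-}$ and $y_{\mu+}$, and $S_2$ through $y_{\mu-}$ and $y_{e+}$. Therefore

$$
\frac{d\Delta}{dt}=-8\Big[(|y_{e-}|^2-|y_{\mu-}|^2)M_{(-)}^2-(|y_{e+}|^2-|y_{\mu+}|^2)M_{(+)}^2\Big]=288\,y^2M^2\kappa Y_\mu^2\,t^2 .\tag{2.21}
$$

Integrating gives $\Delta=96\,y^2M^2\kappa Y_\mu^2t^3$, to be evaluated at $\mu=M$.

With this splitting the two one-loop graphs differ by $m_0\Delta\int_0^1dz\,(1-z)/[zm_\chi^2+(1-z)M_S^2]$. The integral equals $(1-f)/M_S^2$. Using (2.18) and $r=M_S^2/m_\chi^2$, we find

$$
|\delta m_\nu|\simeq48\,\frac{1-f(r)}{r f(r)}\,\frac{g'}{c_W}\,y^2M^2Y_\mu^2\,|t|^3\,\mu_{\rm eff}.\tag{2.22}
$$

The selection rules of Section 2.2 are exact, whereas (2.22) is a leading-logarithmic estimate.

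## 3 Global Constraints

We use $\mu_B=296\ {\rm GeV}^{-1}$. For the two-doublet model we take the flavor-symmetric benchmark

$$
M=2\ {\rm TeV},\quad m_\chi=70\ {\rm GeV},\quad M_S=140\ {\rm GeV},\quad y=g_D=1,\quad\lambda=0.9,\quad\Lambda=100\ {\rm TeV}.\tag{3.1}
$$

It has $\theta^2=6.1\times10^{-3}$ and $f(4)=0.283$.

### 3.1 The Visible Sector: $\mu\to e\gamma$ and Precision Tests

For heavy doublets the $\mu\to e\gamma$ amplitude is proportional to $y_\mu^\dagger y_e$ [17]. The moment is instead proportional to $|y_e\wedge y_\mu|$. By (2.15), at fixed coupling strengths the moment is largest exactly where this amplitude vanishes. The MEG II limit [21] therefore does not bound the TMM unless a flavor texture is assumed.

In our benchmark, conservation of $X$ forbids $\mu\to e\gamma$, $\mu\to3e$ and $\mu^-\to e^-$ conversion to all orders. Conservation of $L_\tau$ forbids flavor-violating $\tau$ decays. These statements are corrected only by terms suppressed by the neutrino masses.

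The flavor-conserving effects are small.

- The doublets are well above the present reach of about 1.3 TeV [22].
- No $Z$ or Higgs decay into the new massive states is open, since $2m_\chi>m_h$.
- The muon anomaly shifts by $|\Delta a_\mu|\simeq y^2m_\mu^2/(48\pi^2M^2)=6\times10^{-12}$.
- The oblique parameter is of order $T\sim\lambda^4v^2/(16\pi^2\alpha M^2)\simeq4\times10^{-3}$.
- The two $\chi S$ loops renormalize the $\nu_e$ and $\nu_\mu$ kinetic terms equally. At leading logarithm they reduce the charged-current couplings by $\eta\simeq y^2\theta^2\ln(M^2/M_S^2)/(32\pi^2)=1.0\times10^{-4}$. This preserves $e$–$\mu$ universality and shifts $m_W$ by about 4 MeV, less than its experimental error.

### 3.2 The Dark Sector: Solar Neutrinos and Accelerators

With a massless $A'$, the states $\chi$ and $S$ behave as particles of electric charge $\epsilon g_D/e$ [14]. Neutrino–electron scattering then has the usual dipole form, with $\mu_{\rm eff}=\epsilon|\mu^D_{e\mu}|$ and no propagator suppression.

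A solar neutrino that arrives with flavor probabilities $P_{e\alpha}$ has

$$
\mu_\odot^2=(P_{ee}+P_{e\mu})\,\mu_{\rm eff}^2\ \ge\ \tfrac12\,\mu_{\rm eff}^2 ,\tag{3.2}
$$

because $P_{ee}>1/2$ for $pp$ and $^7$Be neutrinos. We use the conservative factor $1/2$.

The NA64 and BaBar limits [23] do not apply. A massless $A'$ is not produced by the electromagnetic current, and $\chi$ is too heavy for those experiments. The Run 3 reach of milliQan ends at about 45 GeV [24]. The CMS search for fractional charges covers charges of $e/3$ and above [25]. A 70 GeV particle with $\epsilon=0.05$, whose charge is $0.17e$, lies outside both searches.

### 3.3 Joint Analysis and Cosmology

**One doublet.** The estimate of [17] uses $M_E=2$ TeV together with a neutral partner of mass 100 MeV. But $M_E-M_N$ and $m$ both break $SU(2)_L$, so in a weakly coupled theory they are at most of order $v$. A light Dirac $N$ would also add two neutrino species to the invisible $Z$ width, which LEP excludes [26].

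We therefore set $M_N=2$ TeV and $m\le v$. Equation (2.16) gives

$$
\frac{\mu_{\rm eff}}{\mu_B}\le\epsilon\,g_D\,|y_\alpha\wedge y_\beta|\ \min\left\{1.5\times10^{-10},\ 9\times10^{-17}\left(\frac{M_{\max}}{\rm GeV}\right)^2\right\}.\tag{3.3}
$$

With the input of [17], $\epsilon\,|y_e\wedge y_\mu|\sim10^{-6}$ and scalars below 1 GeV, this is $9\times10^{-23}g_D$. The earlier estimate was $10^{-10}g_D$.

The conclusion survives without any flavor input. For $g_D|y_\alpha\wedge y_\beta|\le1$ and $\epsilon\le10^{-3}$, every scalar sector gives $\mu_{\rm eff}\le1.5\times10^{-13}\mu_B$. With sub-GeV scalars the moment is unobservable for any $\epsilon$.

**Two doublets.** Equations (2.18) and (2.22) give

$$
|\mu^D_{e\mu}|=1.06\times10^{-9}\mu_B,\qquad
\mu_{\rm eff}=5.3\times10^{-11}\mu_B\left(\frac{\epsilon}{0.05}\right),\qquad
|\delta m_\nu|\simeq4\ {\rm meV}\left(\frac{\epsilon}{0.05}\right).\tag{3.4}
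$$

The unprotected mass would be $m_0=2.7$ MeV, so the symmetries supply a suppression of nearly $10^9$. The three-loop term (2.19) is about $10^{-6}$ eV before logarithms. The scalar splitting, $|\Delta|/M_S^2\simeq2\times10^{-9}$, is generated by the running and is not an input.

| Probe | Limit on $\epsilon$ at the benchmark |
|---|---|
| Charged-lepton flavor violation | none |
| NA64, BaBar | none |
| Fractional-charge searches | none for $\epsilon<0.1$ |
| $\lvert\delta m_\nu\rvert<0.05$ eV | none for $\epsilon<0.1$ |
| Borexino | $\epsilon\lesssim0.04$ |
| XENONnT | $\epsilon\lesssim0.009$ |
| Red giants | $\epsilon\lesssim0.0011$ |

*Table 2. Constraints on the benchmark (3.1).*

Table 2 shows the reversed hierarchy. At $\epsilon=0.05$ the model passes the indirect tests above and is excluded by Borexino. Its moment is fifty times the naturalness ceiling of [16]. Lowering $\epsilon$ gives every smaller value, including one that saturates the red-giant limit with $\delta m_\nu\simeq0.1$ meV.

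These results have three limitations.

1. The reversal relies on the massless dark photon. For an $A'$ in the MeV–GeV range, the accelerator limits on $\epsilon$ would again dominate at this benchmark.
2. The meV mass shift requires the exchange symmetry (2.6). For generic $y$ the mass still starts at three loops, but it is too large at $\epsilon=0.05$.
3. The scalars have the usual hierarchy problem. The threshold correction $y^2M^2/2\pi^2\simeq(450\ {\rm GeV})^2$ to their common mass squared implies a cancellation at the 10% level.

Cosmology adds constraints that depend on the thermal history. A thermalized $A'$ that decouples at a few GeV, where $g_{*s}\simeq80$, contributes $\Delta N_{\rm eff}=\frac87(10.75/g_{*s})^{4/3}\simeq0.08$; see [27] for a full treatment. The fermion $\chi$ is stable, and a thermal relic would be subject to searches for ambient millicharged particles. Reheating well below the GeV scale avoids producing either population. We have not analyzed the relic for high reheating temperatures, and Table 2 does not include it.

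## 4 Conclusions

Whether a dark TMM can be observed depends on the field content. With one vector-like doublet, the one-loop moment obeys the bound (2.16) for every scalar sector and every Yukawa matrix. For a TeV doublet and sub-GeV scalars it is far smaller than previously estimated, whatever the outcome of $\mu\to e\gamma$ searches.

A mirror doublet and a singlet fermion change this. Dark charge conjugation combined with lepton number allows the dark moment and forbids the neutrino mass to all orders. Kinetic mixing makes the moment visible, while the mass remains zero through two loops. In the flavor-symmetric limit there is no charged-lepton flavor violation, and moments above the Borexino limit come with an estimated mass shift of a few meV. Solar neutrino scattering and stellar cooling are then the leading probes, and the model can be tested further through fractionally charged particles near the weak scale.

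## References

[1] Super-Kamiokande Collaboration, Phys. Rev. Lett. 81 (1998) 1562; SNO Collaboration, Phys. Rev. Lett. 87 (2001) 071301.

[2] K. Fujikawa and R. Shrock, Phys. Rev. Lett. 45 (1980) 963; R. Shrock, Nucl. Phys. B 206 (1982) 359.

[3] Borexino Collaboration, Phys. Rev. D 96 (2017) 091103.

[4] XENON Collaboration, Phys. Rev. Lett. 129 (2022) 161805.

[5] V. De Romeri, D. K. Papoulias, F. Pompa and C. A. Ternes, arXiv:2610.38734.

[6] F. Capozzi and G. Raffelt, Phys. Rev. D 102 (2020) 083007.

[7] M. B. Voloshin, Sov. J. Nucl. Phys. 48 (1988) 512.

[8] K. S. Babu and R. N. Mohapatra, Phys. Rev. Lett. 63 (1989) 228; Phys. Rev. Lett. 64 (1990) 1705.

[9] D. Chang, W.-Y. Keung and G. Senjanović, Phys. Rev. D 42 (1990) 1599.

[10] K. S. Babu, S. Jana and M. Lindner, arXiv:2007.04291.

[11] H. Georgi and L. Randall, Phys. Lett. B 244 (1990) 196.

[12] S. Fajfer and S. Saad, arXiv:2605.19544.

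[13] K. S. Babu and A. Kaladharan, arXiv:2612.35055.

[14] B. Holdom, Phys. Lett. B 166 (1986) 196.

[15] M. Lindner, B. Radovčić and J. Welter, arXiv:1706.02555.

[16] G. Herrera and I. M. Shoemaker, arXiv:2406.08663.

[17] H. Zhang, *Dark Transition Magnetic Moments of Majorana Neutrinos Mediated by a Dark Photon*, arXiv:2603.25704.

[18] E. Ma, Phys. Lett. B 772 (2017) 442.

[19] S. Davidson, M. Gorbahn and A. Santamaria, Phys. Lett. B 626 (2005) 151; N. F. Bell, M. Gorchtein, M. J. Ramsey-Musolf, P. Vogel and P. Wang, hep-ph/0606248.

[20] J. P. Leveille, Nucl. Phys. B 137 (1978) 63.

[21] MEG II Collaboration, Eur. Phys. J. C 84 (2024) 216.

[22] ATLAS Collaboration, arXiv:2411.07143.

[23] NA64 Collaboration, Phys. Rev. Lett. 123 (2019) 121801; BaBar Collaboration, Phys. Rev. Lett. 119 (2017) 131804.

[24] milliQan Collaboration, arXiv:2104.07151 and arXiv:2506.02251.

[25] CMS Collaboration, arXiv:2402.09932.

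[26] ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. 427 (2006) 257.

[27] H. Vogel and J. Redondo, arXiv:1311.2600.
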